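\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniform Central Limit Theory and Optimal Rates for Edge and Vertex Counts of Iteration Infinitely Divisible Random Tessellations in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planar cell-splitting tessellations with an arbitrary diffuse driving measure are studied in an arbitrary convex window. We show that the number of maximal edges is asymptotically normal if and only if its mean $n$ tends to infinity. The Kolmogorov distance is at most $C/\log n$ with an absolute constant $C$, and this order is optimal. The same holds for the number of vertices if the lines through each point form a null set. The correct norming comes from a truncated variance, and we determine exactly when the variance itself may be used. For the joint process of edge length and edge count we give a necessary and sufficient condition for convergence to $(\xi,t\xi)$, with $\xi$ Gaussian, and the exact order of the distance to this limit. In particular, the functional central limit theorem of Schreiber and Th\"ale holds without translation invariance.
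\end{abstract}

\section{Introduction}

Repeated cell division is one of the few mechanisms that lead to tractable random tessellations. In the construction of Nagel and Wei\ss\ \cite{NW05}, each cell is split by a random line at a rate prescribed by a measure $\Lambda$ on the space of lines. A translation invariant $\Lambda$ yields the iteration stable (STIT) tessellations. A general diffuse $\Lambda$ yields the non-stationary, iteration infinitely divisible tessellations introduced in \cite{ST10a}.

Schreiber and Th\"ale \cite{ST10b} developed the planar second-order theory in the non-stationary setting. Their functional central limit theorem \cite[Thm.~4]{ST10b} concerns a fixed translation invariant $\Lambda$ and the dilates $RW$ of a fixed window. It says that the centered edge length and edge count, divided by $R\sqrt{\log R}$, converge jointly to a process $(\xi,t\xi)$ with Gaussian $\xi$. They give no rate, and expect the convergence to be slow. The underlying limit theorem for the length is in \cite{ST10a,ST13} and uses scaling and ergodicity. Later work on the stationary case includes ergodic theorems \cite{MN} and explicit variances for the axis-parallel (Mondrian) model in rectangles \cite{BKMT}.

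In this paper both $\Lambda$ and the window are arbitrary, and they may vary in any way. Let $X$ be the number of maximal edges, which is one less than the number of cells, and let $n=\E X\ge2$. For an explicitly defined $b$ we prove in Theorem~\ref{thmBE} that
\[
\sup_{x\in\mathbb R}\Big|\PP\Big(\frac{X-n}{b}\le x\Big)-\PP(\xi\le x)\Big|\le\frac{C}{\log n}.
\]
Here and below $\xi$ is standard normal, and $C$ is an absolute constant. The same bound holds for the vertex count if $\Lambda$ gives no mass to the lines through any one point of the window. Theorem~\ref{thmF} shows that the distance of the joint process from $(\xi,t\xi)$ is of exact order $\sqrt n/b$, and that all limit processes are Gaussian even when this ratio does not vanish. In the setting of \cite{ST10b}, the rate is $(\log R)^{-1/2}$ for the process and $O((\log R)^{-3/2})$ for the standardized counts. The uniform order $1/\log n$ is attained by Mondrian tessellations of long rectangles, and there $b$ cannot be replaced by the standard deviation.

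The model for a statement of this kind is Pardon's central limit theorem for random polygons \cite{P}, which is uniform over all convex containers and was recently sharpened in \cite{T}. The proof here is different, since no spatial mixing is available. We start from the martingales of \cite{ST10a,ST10b} and correct their complex exponentials by the conditional mean of the remaining L\'evy exponent. This device is related to the characteristic function method of \cite[Chap.~VIII]{JS} and to the expansions in \cite{FGR}. The resulting error involves only the sections of the tessellation with pairs of crossing lines. Each section is a Poisson process, and H\"older's inequality makes their joint law irrelevant.

Section~\ref{secback} sets up the model and defines $b$. Section~\ref{seccomp} compares the counts with infinitely divisible laws. The limit theorems are proved in Section~\ref{secclt}, first in general and then for isotropic and Mondrian tessellations. For integral geometry we refer to \cite{S}.

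\section{Background Material}\label{secback}

The letters $c,C$ denote positive absolute constants which may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are absolute unless stated otherwise. We write $\bar U=U-\E U$, $\|U\|_q=(\E|U|^q)^{1/q}$, and $\dK$ for the Kolmogorov distance.

\subsection{Tessellations with a General Driving Measure}

Let $W\subset\mathbb R^2$ be bounded, open and convex, and write $[B]$ for the set of lines hitting $B$. Let $\Lambda$ be a diffuse (non-atomic) measure on $[W]$ of finite mass $M$. At time $0$ the only cell is $W$. Independently of the others, an open cell $U$ is split at rate $\Lambda([U])$ by a line $L$ drawn from the normalized restriction of $\Lambda$ to $[U]$. The relatively open segment $L\cap U$ is a \emph{maximal edge}. Let $Y_t$ be the union of the maximal edges born by time $t$, and $(\cF_t)$ the natural filtration. Multiplying $\Lambda$ by a constant only rescales time, so we take $t\in[0,1]$.

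Put $w_x=\Lambda([\{x\}])$ and call $x\in W$ a \emph{pole} if $w_x>0$. As $\Lambda$ is diffuse, the set $P$ of poles is countable, $\sum_{p\in P}w_p\le M$, and almost every line contains at most one pole. We discard the other lines. Translation invariant measures have no poles. For a segment $e\subset W$ and a line $L$ define
\[
|e|=\Lambda([e\setminus P]),\qquad m=m(L)=|L\cap W|,\qquad I=\int m\,d\Lambda .
\]
From now on, length means $|\cdot|$. Let $K_t$ be the number of maximal edges born by time $t$, $S_t$ their total length, and $N_t$ the number of vertices in $W$. If $P=\emptyset$, then $K_t$ and $S_t$ are the functionals $\Sigma_1$ and $\Sigma_{\Lambda[\cdot]}$ of \cite{ST10b}.

\subsection{Martingales and Linear Sections}

The \emph{segments} of $L$ at time $s$ are the components of $(L\cap W)\setminus Y_s$. New edges are born according to the rate measure
\[
A_s(f)=\int\sum_{e\text{ segment of }L\text{ at time }s}f(e)\,\Lambda(dL).
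\]
The number of cells is dominated by a Yule process of rate $M$. Hence, for bounded predictable $h$, the process
\[
\cM_t(h)=\sum_{e\text{ born at }s\le t}h_s(e)-\int_0^tA_s(h_s)\,ds
\]
is a martingale with all moments finite; compare \cite[Prop.~1]{ST10b}. With $\nu(h)=\int_0^1\E A_s(h_s)\,ds$ we have $\E|\cM_1(h)|^2=\nu(|h|^2)$. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{BDG}
\E|\cM_1(h)|^q\le C\,\E\Big(\sum_{e\text{ born at }s\le1}|h_s(e)|^2\Big)^{q/2},\qquad 1\le q\le4.
\end{equation}

Fix $L$ and put $\Lambda_L(B)=\Lambda([B])$ for $B\subset L\cap W$. New points of $Y_s\cap L$ arrive one at a time, and they fall in $B$ at rate $\Lambda_L(B\setminus Y_s)$. Thus, given $\cF_s$, the set $Y_{s+r}\cap L$ arises from $Y_s\cap L$ by adding a Poisson process of intensity $r\Lambda_L$. This is the section property of \cite{NW05}, see also \cite[Sec.~2.1]{ST10b}. In the length parametrization, the cuts form a homogeneous process of rate $r$, and a pole $p$ is cut independently with probability $1-e^{-rw_p}$. For a line without a pole, the sum over its segments at time $s$ satisfies
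\begin{equation}\label{gaps}
\E\sum_e g(|e|)=e^{-sm}g(m)+\int_0^m\big(2s+s^2(m-x)\big)e^{-sx}g(x)\,dx .
\end{equation}
The term $s^2(m-x)$ accounts for the segments lying between two cuts.

Let $\ell_s(L,x)$ be the length of the segment of $L$ containing $x$ at time $s$, and $0$ if $x\in Y_s$. It is stochastically dominated by the sum of two independent exponential variables of rate $s$. Therefore
\begin{equation}\label{ell}
\ell_s\le m,\qquad \E\ell_s^q\le\Gamma(q+2)s^{-q}\quad(q>0).
\end{equation}
Let $\rho$ be the restriction of $\Lambda\otimes\Lambda$ to the pairs $(L,L')$ crossing at a point $x\in W\setminus P$. It is symmetric, with marginals $m\,d\Lambda$ and mass $I$. In integrals against $\rho$, unprimed quantities refer to $(L,x)$ and primed ones to $(L',x)$. By Fubini's theorem,
\begin{equation}\label{rho}
A_s\big(|e|\,g(|e|)\big)=\int g(\ell_s)\,d\rho .
\end{equation}

\subsection{Mean Values and Norming Constants}

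Let $\eta(e)\in\{0,1,2\}$ be the number of endpoints of $e$ in $W$, and put $Q_s=\sum_{p\in P}w_p\one\{p\in Y_s\}$. Counting the cuts on each line gives
\[
A_s(|e|)=I,\qquad A_s(1)=M+S_s+Q_s,\qquad A_s(\eta)=2S_s+2Q_s .
\]
In particular $\E S_t=tI$ and $\bar S_t=\cM_t(|e|)$. An uncovered pole $p$ is covered at rate $w_p$, and no two poles are covered simultaneously. So the covering times are independent and exponential, and
\begin{equation}\label{Q}
\Var Q_t\le\sum_pw_p^2e^{-tw_p}\le\frac Mt,\qquad
\bar Q_t=\cM_t\Big(\sum_{p\in e\cap P}w_pe^{-(t-s)w_p}\Big).
\end{equation}
The last identity follows by variation of constants. Integrating over time, we obtain
\begin{equation}\label{Krep}
\bar K_t=\cM_t(1)+\int_0^t(\bar S_s+\bar Q_s)\,ds
=\cM_t\Big(1+\sum_{p\in e\cap P}(1-e^{-(t-s)w_p})+(t-s)|e|\Big).
\end{equation}
If $P=\emptyset$, then almost surely every vertex is an endpoint of exactly one maximal edge, and likewise $\bar N_t=\cM_t(\eta+2(t-s)|e|)$.

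We treat the two counts together. Throughout, either
\[
X=K_1,\ \ (\gamma,M_0,\chi)=(1,M,1),\qquad\text{or}\qquad
P=\emptyset,\ \ X=N_1,\ \ (\gamma,M_0,\chi)=(2,0,\eta).
\]
We assume that $n:=\E X=\nu(\chi)\ge2$. In both cases
\begin{equation}\label{h}
\bar X=\cM_1(h),\qquad h_s(e)=\theta_s(e)+\gamma(1-s)|e|,\qquad \chi\le\theta_s\le\min(2\chi,2),
\end{equation}
where $\theta_s=\chi$ if there are no poles. Moreover,
\begin{equation}\label{means}
A_s(\chi)\ge M_0+\gamma S_s,\qquad \frac n2\le M_0+\frac{\gamma I}2\le n,\qquad I\le2n,\qquad\Lambda([P])\le n .
\end{equation}

Let $h^{(r)}$ be obtained from $h$ by replacing $|e|$ with $|e|\wedge r$, and put
\[
V(r)=\nu\big((h^{(r)})^2\big),\qquad \sigma^2=V(\infty)=\Var X .
\]
The function $V$ is continuous and non-decreasing, and $V\ge n$. The ratio $V(r)/r^2$ decreases strictly from $\infty$ to $0$. We define $b$ as the unique solution of
\begin{equation}\label{defb}
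b^2=V(b).
\end{equation}
This is the analogue of the classical norming in the domain of attraction of the normal law \cite{F}. It depends only on one-dimensional Poisson processes, and $\sqrt n\le b\le\sigma$.

\section{Comparison with an Infinitely Divisible Law}\label{seccomp}

\subsection{Truncated Moments}\label{secmom}

For $1\le r\le\infty$ put $z(r)=\min(1+m,r)$, and define
\[
H(r)=n+\int m\log z(r)\,d\Lambda,\qquad T(r)=n+\int m\,z(r)\,d\Lambda,\qquad
\beta=\frac{T(b)}{b^3},\qquad\kappa=\frac{T(b)}n .
\]
We have $H(r^\alpha)\ge\alpha H(r)$ for $0<\alpha\le1$, and $T(r)\le T(b)\max(1,r/b)$.

To evaluate $V(r)$, fix a line, at first without a pole. Write $z=z(r)$ and let $g(s)=\E\sum_e(|e|\wedge r)^2$, summed over its segments at time $s$. For $s\le1/z$ we use $g(s)\le mz$. For $1/z\le s\le1$ we use
\[
\E\sum_e|e|^2=\int_0^m\!\!\int_0^me^{-s|x-y|}\,dx\,dy=\frac{2m}s-\frac{2(1-e^{-sm})}{s^2},\qquad 1-e^{-sm}\le\frac{2m}z .
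\]
By \eqref{ell}, truncation lowers this by at most $\E\sum_e|e|^3/r\le6m/(zs^2)$. Hence
\begin{equation}\label{oneline}
\int_0^1g(s)\,ds=2m\log z+O(m).
\end{equation}
An additional cut at a pole changes $g(s)$ by at most $2\min(m^2,6/s^2)$, so \eqref{oneline} holds for all lines. Next,
\[
(h_s^{(r)})^2=\gamma^2(|e|\wedge r)^2+O(\chi+|e|+s|e|^2).
\]
The expected sum of the error over the segments of a line is $O(1+m)$, and it is $O(m)$ if $\chi=\eta$. Integrating over lines gives \eqref{V} below, where $V\asymp H$ also uses $V\ge n$. Lines with $m\le r$ contribute equally to $V(r)$ and $V(\infty)$. Integrating only over the remaining lines gives \eqref{Vdiff}.

It follows that $b^2\asymp H(b)\le Cn(1+\log b)$. Thus $b^2\le Cn\log n$, and so $H(b)\asymp H(\sqrt n)$. Since $x/(1+\log x)$ increases on $[1,\infty)$, we have $T(b)\le CbH(b)/(1+\log b)$, whence $\beta\le C/\log n$. Finally, $\log z(b)\le\log z(\kappa)+z(b)/\kappa$ gives
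\[
H(b)\le H(\kappa)+n\le 2H(\kappa)\le Cn(1+\log\kappa).
\]
Consequently $\beta=\kappa n/b^3\ge c\,\kappa(1+\log\kappa)^{-3/2}n^{-1/2}$. We collect these facts.

\begin{proposition}\label{propmom}
For $1\le r\le\infty$,
\begin{gather}
V(r)=2\gamma^2\int m\log z(r)\,d\Lambda+O(n),\qquad V(r)\asymp H(r),\label{V}\\
\sigma^2-V(r)=2\gamma^2\int m\log_+\frac mr\,d\Lambda+O\Big(\int_{\{m>r\}}m\,d\Lambda\Big).\label{Vdiff}
\end{gather}
Furthermore,
\begin{equation}\label{orders}
b^2\asymp H(\sqrt n)\le Cn\log n,\qquad b^2\le CH(\kappa),\qquad
c\,\frac{\kappa^{15/16}}{\sqrt n}\le\beta\le\frac C{\log n}.
\end{equation}
\end{proposition}

\subsection{Characteristic Functions}

Call a deterministic real integrand \emph{admissible} if it has the form $h_s(e)=\theta_s(e)+\gamma_s|e|$ with $|\theta_s|\le2\chi$ and $|\gamma_s|\le2$. Define $h^{(r)}$ as before, and for $u\ge0$ put
\[
f_s=e^{iuh_s}-1-iuh_s,\qquad\psi(u)=\nu(f).
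\]
Then $e^\psi$ is an infinitely divisible characteristic function. We first compare it with a Gaussian one. Taylor's formula for $|e|\le b$ and the triangle inequality for $|e|>b$ give
\[
\big|ih(e^{iuh}-1)+u(h^{(b)})^2\big|\le C(u^2+b^{-2})\big(\chi+|e|(|e|\wedge b)^2\big).
\]
By \eqref{ell} and \eqref{rho}, the last factor has $\nu$-integral at most $CT(b)$. Therefore
\begin{equation}\label{psi}
\Big|\frac d{dy}\Big(\psi(y/b)+\frac{y^2}{2b^2}\,\nu\big((h^{(b)})^2\big)\Big)\Big|\le C\beta(1+y^2),\qquad y\ge0.
\end{equation}

We now compare $e^{\psi(u)}$ with $\E e^{iu\cM_1(h)}$, for $0<u\le1$. Cut a segment $J\subset L$ by a Poisson process of intensity $r\Lambda_L$, and let $U_rg(J)$ be the expected sum of $g$ over the pieces. For a tessellation $Y$ put
\[
q_s(J)=\int_s^1U_{v-s}f_v(J)\,dv,\qquad
\Psi(s,Y)=\int\sum_{J\text{ component of }(L\cap W)\setminus Y}q_s(J)\,\Lambda(dL).
\]
By the section property,
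\[
\Psi_s:=\Psi(s,Y_s)=\E\Big[\int_s^1A_v(f_v)\,dv\,\Big|\,\cF_s\Big].
\]
Since $\Re\Psi\le0$, the process
\[
Z_s=\exp\big(iu\cM_s(h)+\Psi_s\big)
\]
has modulus at most $1$. It runs from $Z_0=e^{\psi(u)}$ to $Z_1=e^{iu\cM_1(h)}$.

The birth of an edge $e$ at time $s$ changes $\Psi_s$ by
\[
k_s(e)=\int_{[e]}G_s(L,L\cap e)\,\Lambda(dL),\qquad G_s(L,x)=q_s(J_1)+q_s(J_2)-q_s(J).
\]
Here $J$ is the segment of $L$ containing $x$ just before time $s$, and $J_1,J_2$ are its parts on either side of $x$. As $f$ is bounded and $\Lambda$ is finite, $q_s(J)$ is bounded and Lipschitz in $s$, uniformly in $J$. So $\Psi_s+\int_0^sA_v(f_v)\,dv-\cM_s(k)$ is a continuous martingale of finite variation, and hence constant. Between jumps, therefore,
\[
dZ_s=-Z_sA_s(e^{iuh_s}-1+k_s)\,ds,
\]
while a jump multiplies $Z$ by $e^{iuh_s+k_s}$. It follows that
\begin{equation}\label{drift}
Z_t-\int_0^tZ_s\,A_s\Big(e^{iuh_s}(e^{k_s}-1-k_s)+(e^{iuh_s}-1)k_s\Big)\,ds
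\end{equation}
is a martingale.

Call $Y'$ a \emph{successor} of $Y_s$ if it equals $Y_s$ or arises from it by one split. Let $D_s$ be any measurable process that bounds $\exp\Re\Psi(s,Y')$ for all successors $Y'$; for instance $D_s=1$. For complex $a,k$ we have
\[
|e^a(e^k-1-k)|\le\max(|e^a|,|e^{a+k}|)\min(|k|^2,2|k|).
\]
So the integrand in \eqref{drift} has modulus at most $CD_s\cR_s$, where
\[
\cR_s=A_s\Big(\big[\min(1,|k_s|)+\min(1,u(1+|e|))\big]\,|k_s|\Big).
\]

To estimate $\cR_s$, put
\[
\hat\ell_s=\min(1+\ell_s,1/u),\qquad\zeta_s=\min(1+m,1/u,1/s).
\]
By \eqref{ell}, $\|\hat\ell_s\|_{12}\le C\zeta_s$. Realize the three terms of $U_rf_v(J_1)+U_rf_v(J_2)-U_rf_v(J)$ with one Poisson process. With probability $1-e^{-rw_x}$ it has a point at $x$, and then everything cancels. Otherwise only the piece $J'$ containing $x$ contributes. Length is additive, so the terms $-iu\gamma_v|\cdot|$ cancel, and the contribution is at most $C\min(u^2(1+|J'|)^2,1)$. The conditional mean of $|J'|^2$ is at most $\min(\ell_s^2,6/r^2)$. Hence
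\begin{equation}\label{G}
|G_s(L,x)|\le Cu^2\int_0^{1-s}e^{-rw_x}\min(\hat\ell_s,1/r)^2\,dr .
\end{equation}

Split $k_s(e)$ into the integral $k^0$ over $[e\setminus P]$ and the integral $k^1$ over $[e\cap P]$. At the cost of a factor $4$, we may bound $\cR_s$ for $k^0$ and $k^1$ separately.

For $x\notin P$, \eqref{G} gives $|G_s|\le Cu^2\min(\hat\ell_s,(1-s)\hat\ell_s^2)$. This has two consequences. First, $|k^0|\le Cu|e|$. Second, $\|G_s\|_4\le Cu^2(1-s)\zeta_s$, because $\zeta_s\le2$ for $s\ge1/2$. Let $L'$ be the line carrying $e$. The contribution of $k^0$ to $\cR_s$ is then at most $C\int u\hat\ell_s'|G_s|\,d\rho$. By the inequalities of Minkowski and H\"older, its $L^2$-norm is at most
\[
Cu^3(1-s)\int\zeta_s\zeta_s'\,d\rho .
\]

For a pole $p\notin Y_s$, let $\langle\cdot\rangle$ denote the $\Lambda$-average over the lines through $p$, with $\hat\ell_s$ evaluated at $p$. If $p\in e$, then \eqref{G} gives
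\[
|k^1|\le Cu^2\min(1,(1-s)w_p)\langle\hat\ell_s^2\rangle\le Cu\langle\hat\ell_s\rangle .
\]
Since $\langle\hat\ell_s\rangle\langle\hat\ell_s^2\rangle\le\langle\hat\ell_s^3\rangle$, the segments through $p$ contribute at most
\[
Cu^3\,\one\{p\notin Y_s\}\min(1,(1-s)w_p)\int_{[\{p\}]}\hat\ell_s^3\,d\Lambda .
\]
The indicator has $L^4$-norm $e^{-sw_p/4}$, and $e^{-sw/4}\min(1,(1-s)w)\le C(1-s)$ for all $w\ge0$. Summing over $p$ yields the first inequality in \eqref{R} below. The second follows from $\zeta_s^3\le4+2m\zeta_s^2$, \eqref{means} and the Cauchy--Schwarz inequality. For \eqref{R2} we use $\int_0^1\zeta_s^2\,ds\le2z(1/u)$ and $\zeta_s\le1/s$.

\begin{proposition}\label{propcf}
Let $h$ be admissible and $0<u\le1$. For $0\le s\le t\le1$ and $B\in\cF_s$,
\begin{equation}\label{Z}
\big|\E[(Z_t-Z_s)\one_B]\big|\le C\int_s^t\E[\one_BD_v\cR_v]\,dv .
\end{equation}
The remainder satisfies
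\begin{equation}\label{R}
\frac{\|\cR_s\|_2}{u^3(1-s)}\le C\Big(\int\zeta_s\zeta_s'\,d\rho+\int_{[P]}\zeta_s^3\,d\Lambda\Big)\le C\Big(n+\int m\zeta_s^2\,d\Lambda\Big)
\end{equation}
for $0<s<1$, and in particular
\begin{equation}\label{R2}
\int_0^1\|\cR_s\|_2\,ds\le Cu^3T(1/u),\qquad\|\cR_s\|_2\le Cu^3n\,\frac{1-s}{s^2}.
\end{equation}
\end{proposition}

\subsection{Damping Estimates}

The choice $D_s=1$ suffices for convergence in law. For sharp rates we need $D_s$ to decay in $u$. Let $h$ be given by \eqref{h}, let $u\le1/8$, and let $Y'$ be a successor of $Y_s$. If $|e|\le1/u$, then $0\le uh\le2u+2<\pi$. Thus
\begin{equation}\label{cos}
-\Re f_v=1-\cos uh_v\ge cu^2h_v^2\,\one\{|e|\le1/u\}.
\end{equation}
We use this in two ways.

First, $h^2\ge\chi$ and $A_v(\chi\one\{|e|>1/u\})\le\gamma uI$. If the construction is restarted from $Y'$ at time $s$, its mean total length at time $v$ is at least $S_s+(v-s)I$. By \eqref{means},
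\[
-\Re\Psi(s,Y')\ge cu^2\int_s^1\big(M_0+\gamma S_s+\gamma(v-s)I-\gamma I/8\big)_+\,dv .
\]
If $s\le1/2$, the integrand is at least $n/8$ for $v\ge3/4$. If $s\ge1/2$ and $\bar S_{1/2}\ge-n/16$, it is at least $M_0+3\gamma I/8-n/8\ge n/4$ for all $v$.

Second, for every segment $J$ and $r\ge u$ we have
\[
U_r\big(|\cdot|^2\one\{|\cdot|\le1/u\}\big)(J)\ge c\,|J|\min(|J|,1/r).
\]
Indeed, if $r|J|\le1$, then with probability at least $1/e$ there is no cut except possibly at a pole, and some piece has length at least $|J|/2$. If $r|J|>1$, take a pole-free part of $J$ of length $|J|/2$ and use the term of \eqref{gaps} for pieces between two cuts, with $x\le1/(4r)$.

Let $s\le1/2$ and $\phi(x)=\log\min(1+x,1/u)$. We have $h_v\ge|e|/4$ for $v\le s+1/4$, so
\[
-\Re q_s(J)\ge cu^2|J|\int_u^{1/4}\frac{|J|\,dr}{1+r|J|}\ge cu^2|J|\big(\phi(|J|)-\log8\big).
\]
Passing from $Y_s$ to $Y'$ cuts almost every line at most once. Cutting a segment of length $x=x_1+x_2$ lowers $\sum|J|\phi(|J|)$ by at most $x\log2$, because $\phi(x_j)\ge\phi(x)+\log(x_j/x)$. Hence
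\[
-\Re\Psi(s,Y')\ge cu^2\Big(\int\log\hat\ell_s\,d\rho-I\log16\Big).
\]
As $I\le2n$, a convex combination with the first estimate removes the negative term.

\begin{proposition}\label{propdamp}
Let $h$ be as in \eqref{h}, $0<u\le1/8$, and let $Y'$ be a successor of $Y_s$.
\begin{itemize}
\item[(a)] If $s\le1/2$, then $-\Re\Psi(s,Y')\ge cu^2\big(n+\int\log\hat\ell_s\,d\rho\big)$.
\item[(b)] If $s\ge1/2$ and $\bar S_{1/2}\ge-n/16$, then $-\Re\Psi(s,Y')\ge cu^2n(1-s)$.
\end{itemize}
\end{proposition}

\section{Central Limit Theory}\label{secclt}

A \emph{sequence of models} is an arbitrary sequence of pairs $(\Lambda,W)$. We suppress its index.

\subsection{Berry--Esseen Bounds for the General Case}

\begin{theorem}\label{thmBE}
Let $W$ be a bounded open convex set and $\Lambda$ a finite diffuse measure on $[W]$. Let $X$ be the number of maximal edges or, if $\Lambda$ has no poles, the number of vertices. If $n=\E X\ge2$ and $b$ is given by \eqref{defb}, then
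\[
\dK\Big(\frac{X-n}b,\xi\Big)\le\frac C{b^3}\Big(n+\int m\min(1+m,b)\,d\Lambda\Big)\le\frac{C'}{\log n}
\]
with absolute constants $C$ and $C'$.
\end{theorem}

None of the hypotheses can be omitted, whatever centering and norming are used.
\begin{itemize}
\item If $n$ stays bounded, then $X$ has an atom whose mass is bounded away from zero. So a sequence of models has an asymptotically normal count \emph{if and only if} $n\to\infty$.
\item If $\Lambda$ gives mass $j$ to each of $j$ parallel lines, then $\PP(K_1=j)\to1$ as $j\to\infty$. So atoms must be excluded.
\item Let $\Lambda$ consist of $j$ diffuse pencils of mass $j$ through points of $W$, so narrow that lines from different pencils do not meet in $W$. Then $\PP(N_1=j)\to1$. So poles must be excluded for the vertex count.
\end{itemize}
Optimality of the order $1/\log n$ is shown in Section~\ref{secmond}.

\paragraph*{Proof of Theorem \ref{thmBE}}
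By \eqref{orders} it suffices to prove the bound $C\beta$. Esseen's smoothing inequality \cite[Sec.~XVI.3]{F} gives
\begin{equation}\label{esseen}
\dK(\bar X/b,\xi)\le C\int_0^{1/8}\Big(\big|e^{\psi(u)}-e^{-u^2b^2/2}\big|+\big|\E(Z_1-Z_0)\big|\Big)\frac{du}u+\frac Cb ,
\end{equation}
and $1/b\le n^{-1/2}\le C\beta$.

\emph{The infinitely divisible law.} Put $y=ub$. Proposition~\ref{propdamp}(a) at $s=0$ gives $-\Re\psi(u)\ge cu^2H(1/u)$. Also $H(b)\le H(1/u)+I\log_+y\le(1+2\log_+y)H(1/u)$. With \eqref{psi} and \eqref{defb} we get
\[
\big|e^{\psi(u)}-e^{-y^2/2}\big|\le C\beta(y+y^3)\exp\Big(-\frac{cy^2}{1+\log_+y}\Big).
\]
This contributes $O(\beta)$ to \eqref{esseen}.

\emph{Times up to $1/2$.} Put $a=\kappa^{1/4}\ge1$ and $s_0=1/(2a^2)$, and consider
\[
\Delta=\int\big(\log z(a)-\log\min(1+\ell_{s_0},a)\big)\,d\rho .
\]
The integrand lies in $[0,\log a]$. It vanishes if a fixed segment of $L$ of length $m\wedge a$ containing $x$ is uncut at time $s_0$, except that a pole may also cut this segment. To allow for poles, let $\Delta^\circ$ be defined like $\Delta$, but ignoring the cuts at poles. Then
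\[
\E\Delta^\circ\le Is_0a\log a\le n\,\frac{\log a}a .
\]
So the event $\Omega_0=\{\Delta^\circ\le n\}$ satisfies $\PP(\Omega_0^c)\le a^{-1/2}=\kappa^{-1/8}$. Each line has at most one pole, and the estimate for one additional cut used for Proposition~\ref{propdamp} gives $\Delta\le\Delta^\circ+I\log2$. Thus $\Delta\le3n$ on $\Omega_0$.

On $\Omega_0$, for $s\le s_0$ and $u\le1/a$, the monotonicity of $\ell_s$ and \eqref{orders} now give
\[
n+\int\log\hat\ell_s\,d\rho\ge\max\big(n,H(a)-3n\big)\ge\frac{H(a)}4\ge\frac{H(\kappa)}{16}\ge cb^2 .
\]
In this situation we may take $D_s=e^{-cu^2b^2}$. In all other situations with $s\le1/2$ we take $D_s=e^{-cu^2n}$. By \eqref{R2},
\[
\int_{s_0}^{1/2}\|\cR_s\|_2\,ds\le Cu^3n\kappa^{1/2}.
\]
If $u>1/a$, the same bound holds for the integral over $[0,s_0]$, because $T(1/u)\le3na$. Using \eqref{Z}, and the Cauchy--Schwarz inequality on $\Omega_0^c$, we obtain
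\[
\big|\E(Z_{1/2}-Z_0)\big|\le Cu^3T(1/u)\big(e^{-cu^2b^2}+\kappa^{-1/16}e^{-cu^2n}\big)+Cu^3n\kappa^{1/2}e^{-cu^2n}.
\]
Since $T(1/u)\le T(b)(1+1/(ub))$ and $b\ge\sqrt n$, the contribution to \eqref{esseen} is at most
\[
C\big(\beta+\kappa^{15/16}n^{-1/2}+\kappa^{1/2}n^{-1/2}\big)\le C\beta .
\]

\emph{Times after $1/2$.} Let $B=\{\bar S_{1/2}<-n/16\}\in\cF_{1/2}$. By \eqref{BDG}, \eqref{ell} and \eqref{rho},
\[
\E|\bar S_{1/2}|^{7/4}\le C\nu(|e|^{7/4})\le CI\int_0^1s^{-3/4}\,ds,
\]
so $\PP(B)\le Cn^{-3/4}$. From $|Z|\le1$ and Proposition~\ref{propcf},
\[
\big|\E[(Z_1-Z_{1/2})\one_B]\big|\le C\min(n^{-3/4},u^3n).
\]
This contributes $O(n^{-3/4}\log n)$ to \eqref{esseen}. On $B^c$ we use Proposition~\ref{propdamp}(b). With $r=1-s$, the contribution is at most
\[
C\int_0^{1/2}\!\!\int_0^\infty u^2nr\,e^{-cu^2nr}\,du\,dr\le\frac C{\sqrt n}\int_0^{1/2}\frac{dr}{\sqrt r}.
\]
Both contributions are $O(n^{-1/2})$, and hence $O(\beta)$.\hfill$\Box$

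\medskip
We next pass from $b$ to $\sigma$. Let $\lambda=T(\infty)/\sigma^3$. By \eqref{Vdiff}, $\sigma^2-V(r)\le CT(\infty)/r$ for $r\ge1$. Suppose that $\lambda$ is below a small absolute constant; otherwise the bound in Corollary~\ref{corvar} is trivial. Then $\sigma\ge2$ and $V(\sigma/2)\ge\sigma^2/4$, so $b\ge\sigma/2$. It follows that
\begin{equation}\label{bsigma}
\beta\le8\lambda,\qquad0\le1-b^2/\sigma^2\le C\lambda .
\end{equation}
For an arbitrary sequence of models with $n\to\infty$, we have $\log(b/\sqrt n)=O(\log\log n)$ and
\[
\int_{\{m>\sqrt n\}}m\,d\Lambda\le\frac{2H(\sqrt n)}{\log n}\le\frac{Cb^2}{\log n}.
\]
Thus \eqref{Vdiff} at $r=b$ gives $\sigma^2-b^2=2\gamma^2\int m\log_+(m/\sqrt n)\,d\Lambda+o(b^2)$. By Theorem~\ref{thmBE}, $\bar X/\sigma$ converges in law to $\xi$ exactly when $b/\sigma\to1$. We have proved the following.

\begin{corollary}\label{corvar}
Under the assumptions of Theorem~\ref{thmBE},
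\[
\dK(\bar X/\sigma,\xi)\le\frac C{\sigma^3}\Big(n+\int m^2\,d\Lambda\Big).
\]
For a sequence of models with $n\to\infty$, the variable $\bar X/\sigma$ converges in law to $\xi$ if and only if
\[
\int m\log_+\frac m{\sqrt n}\,d\Lambda=o(\sigma^2).
\]
\end{corollary}

\subsection{Functional Limits for the General Case}

Let $n$ and $b$ now refer to the edge count. As in \cite{ST10b}, the length has to be observed away from time zero. For $0<\varepsilon\le1/2$ put
\[
\cZ_t^\varepsilon=\frac1b\big(\bar S_{t\vee\varepsilon},\bar K_t\big),\qquad\Xi_t=(\xi,t\xi),\qquad t\in[0,1].
\]
Convergence in law refers to the Skorokhod $J_1$-topology on $\mathcal D([0,1];\mathbb R^2)$. Let $\dBL(\cZ,\Xi)$ be the supremum of $|\E F(\cZ)-\E F(\Xi)|$ over all measurable $F$ that are bounded by $1$ and $1$-Lipschitz for the supremum norm. Convergence in $\dBL$ implies convergence in law.

\begin{theorem}\label{thmF}
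For every bounded open convex $W$ and every finite diffuse $\Lambda$ with $n\ge2$,
\begin{equation}\label{BL}
c\,\frac{\sqrt n}b\le\dBL(\cZ^\varepsilon,\Xi)\le C\,\frac{\sqrt{n\log(1/\varepsilon)}}b .
\end{equation}
For fixed $\varepsilon$ and any sequence of models with $n\to\infty$, the processes $\cZ^\varepsilon$ are tight, and every limit point is a continuous centered Gaussian process. They converge in law to $(\xi,t\xi)$ if and only if
\begin{equation}\label{iff}
\frac1n\int m\log\min(1+m,\sqrt n)\,d\Lambda\longrightarrow\infty .
\end{equation}
\end{theorem}

The fluctuations created after a fixed positive time have order $\sqrt n$. Condition \eqref{iff} says that they are dominated by those of the long edges born near time zero. It is thus the exact condition for the ``big bang'' mechanism described in \cite{ST10b} to prevail.

\paragraph*{Proof of Theorem \ref{thmF}}
\emph{Upper bound.} By \eqref{ell} and \eqref{rho}, $\E(\bar S_1-\bar S_s)^2\le2I\log(1/s)$. Hence \eqref{Q} and \eqref{Krep} give
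\begin{equation}\label{decomp}
\bar K_t=t\bar S_1+\cM_t(1)+\int_0^t\Theta_s\,ds,\qquad\Theta_s=\bar S_s-\bar S_1+\bar Q_s,\qquad\|\Theta_s\|_2\le C\sqrt{n/s}.
\end{equation}
Since $\E\cM_1(1)^2=n$, Doob's inequality shows that
\[
\Big\|\sup_t\big|\cZ_t^\varepsilon-(1,t)\bar K_1/b\big|\Big\|_2\le C\sqrt{n\log(1/\varepsilon)}/b .
\]
For $F$ as above, the function $g(x)=F((x,tx)_{t\in[0,1]})$ is bounded by $1$ and $\sqrt2$-Lipschitz. Make $g$ constant on each side of $[-\sqrt{\log n},\sqrt{\log n}]$ and integrate by parts. Theorem~\ref{thmBE} then gives
\[
|\E g(\bar K_1/b)-\E g(\xi)|\le C(\log n)^{-1/2}\le C\sqrt n/b .
\]

\emph{Lower bound.} For a path $x=(x^1,x^2)$ let $\Phi(x)=x_1^2-x_{1/2}^2-\int_{1/2}^1x_s^1\,ds$, where the superscripts denote coordinates. Then $\Phi(\Xi)=0$. By \eqref{Q} and \eqref{Krep}, $b\Phi(\cZ^\varepsilon)=\cM_1(g)$ for an integrand with $0\le g_s\le2$ and $g_s\ge1$ for $s>1/2$. As $A_s(1)$ is non-decreasing, $\E\cM_1(g)^2\ge n/2$. The section property gives
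\[
\|A_1(1)\|_2\le\int(2+m+\sqrt m)\,d\Lambda\le Cn .
\]
So $\|K_1\|_2\le Cn$, and $\E\cM_1(g)^4\le Cn^2$ by \eqref{BDG}. The Paley--Zygmund inequality yields $\PP(|\cM_1(g)|\ge\sqrt n/2)\ge c$. The test function $F=\min(1,|\Phi|/3)$ now proves the lower bound.

This $F$ is $J_1$-continuous at continuous paths. Hence, for fixed $\varepsilon$, convergence in law to $\Xi$ is equivalent to $b^2/n\to\infty$. By \eqref{orders}, this is \eqref{iff}.

\emph{Limit points.} Any finite linear combination of coordinates of $\cZ^\varepsilon$ is a fixed multiple of $\cM_1(h)/b$ with admissible $h$. By \eqref{psi} and Proposition~\ref{propcf} with $D_s=1$,
\[
\Big|\E e^{iy\cM_1(h)/b}-\exp\Big(-\frac{y^2\nu((h^{(b)})^2)}{2b^2}\Big)\Big|\le C\beta(y+y^3),\qquad0<y\le b .
\]
Here $\beta\to0$. The ratio $\nu((h^{(b)})^2)/b^2$ is a quadratic form in the coefficients of the combination, and it is bounded by \eqref{oneline}. So the finite-dimensional laws are tight, with centered Gaussian limit points.

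It remains to show that the processes are $C$-tight, that is, tight with continuous limit points. Consider the martingales $(\bar S_{t\vee\varepsilon}-\bar S_\varepsilon)/b$ and $\cM_t(1)/b$. Their predictable quadratic variations have time derivatives with $L^2$-norm at most $C/\varepsilon$, and so are $C$-tight. This implies tightness of the martingales \cite[Thm.~VI.4.13]{JS}. The expected sum of the cubes of their jumps is $O(n/(\varepsilon b^3))\to0$, so they are $C$-tight. Finally, $\E\int_0^1|\Theta_s/b|^{3/2}\,ds\le C$. By H\"older's inequality, the integral in \eqref{decomp}, divided by $b$, has a tight $1/3$-H\"older norm. Since $\bar S_\varepsilon/b$ and $\bar S_1/b$ are tight, the proof is complete.\hfill$\Box$

\medskip
Now fix $(\Lambda,W)$ and use the driving measure $R\Lambda$. The quantities $M,m,I$ become $RM,Rm,R^2I$. The integral $\int m\log(R^{-1}+m)\,d\Lambda$ stays bounded as $R\to\infty$, so \eqref{V} gives the variance below. The remaining claims follow from \eqref{bsigma}, Corollary~\ref{corvar} and \eqref{BL}.

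\begin{corollary}\label{corfixed}
Fix $W$ and a finite diffuse $\Lambda$ with $I>0$, and drive the tessellation by $R\Lambda$. As $R\to\infty$, with constants depending on $(\Lambda,W)$,
\[
\sigma^2=2\gamma^2IR^2\log R+O(R^2),\qquad\dK(\bar X/\sigma,\xi)=O\big((\log R)^{-3/2}\big).
\]
If $\log(1/\varepsilon_R)=o(\log R)$, then
\[
\frac{(\bar S_{t\vee\varepsilon_R},\bar K_t)_{t\in[0,1]}}{R\sqrt{\log R}}\Longrightarrow\sqrt{2I}\,(\xi,t\xi)_{t\in[0,1]} .
\]
For fixed $\varepsilon$, the distance $\dBL(\cZ^\varepsilon,\Xi)$ is of exact order $(\log R)^{-1/2}$.
\end{corollary}

For translation invariant $\Lambda$, the models $(R\Lambda,W)$ and $(\Lambda,RW)$ differ by a dilation. With $\varepsilon_R$ of order $1/\log R$ and an affine change of time, Corollary~\ref{corfixed} then recovers \cite[Thm.~4]{ST10b}.

\subsection{The Stationary and Isotropic Case}

Let $\Lambda$ be motion invariant, and scale the plane so that $|\cdot|$ is Euclidean length. Crofton's formulas \cite[Chaps.~3 and 4]{S} give
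\[
M=\tfrac12\operatorname{Per}(W),\qquad I=\tfrac\pi2\operatorname{Area}(W),\qquad\int m^3\,d\Lambda=\tfrac32\operatorname{Area}(W)^2\le I^2 .
\]
Put $q=I/M$, and let $\E^*$ denote integration against the probability measure $m\,d\Lambda/I$. Under this measure the direction of the line is uniform. The inradius of $W$ is at most $2\operatorname{Area}(W)/\operatorname{Per}(W)$, and the minimal width is at most three times the inradius. So $W$ lies in a strip of width $Cq$, and $m\le Cq/|\sin\varphi|$ for lines at angle $\varphi$ to the strip. Thus $\E^*m^{1/2}\le Cq^{1/2}$. Also $\E^*m^2\le I$ and $\E^*m^{-1}=1/q$. The inequalities of H\"older and Jensen give
\[
\E^*m\le\min\big(I^{1/2},C(qI)^{1/3}\big),\qquad\E^*\log m\ge\log q .
\]
If $q\ge n^{1/4}$, then $I\asymp n$, so $\sigma^2\ge cn\log n$ by \eqref{V}, while $\int m^2\,d\Lambda\le Cn^{3/2}$. If $q<n^{1/4}$, then $\int m^2\,d\Lambda\le Cn^{17/12}$ and $\sigma^2\ge n$. In both cases Corollary~\ref{corvar} gives the following bound.

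\begin{corollary}
For stationary and isotropic STIT tessellations, both counts satisfy
\[
\dK(\bar X/\sigma,\xi)\le C(\log n)^{-3/2},
\]
uniformly over all intensities and all convex windows with $n\ge2$.
\end{corollary}

\subsection{The Mondrian Case and Optimality}\label{secmond}

Let $\Lambda$ be the sum of the Lebesgue measures on horizontal and on vertical lines. This measure is translation invariant, so the examples below are STIT tessellations. Exact variance formulas for them are given in \cite{BKMT}.

\begin{theorem}\label{thmM}
Let $X$ be the edge count or the vertex count, and let $R\to\infty$.
\begin{itemize}
\item[(a)] If $W=(0,R)\times(0,R^\alpha)$ with $0\le\alpha\le1$, then $\bar X/\sigma$ converges in law to a centered normal variable of variance $(1+3\alpha)/(2+2\alpha)$.
\item[(b)] If $W=(0,R)\times(0,1)$, then
\[
\liminf_{R\to\infty}\ (\log n)\,\inf_G\dK(X,G)>0,
\]
where $G$ ranges over all Gaussian variables.
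\item[(c)] If $W=(0,R)\times(0,\delta R)$ with $\delta>0$ small and fixed, then $\dK(\bar X/\sigma,\xi)$ is of exact order $(\log R)^{-3/2}$.
\end{itemize}
\end{theorem}

Part (a) shows that $b$ cannot be replaced by $\sigma$ in Theorem~\ref{thmBE}. Part (b) shows that no centering and norming improve the uniform rate. Part (c) shows that the exponent $3/2$ in Corollary~\ref{corfixed} cannot be increased in general.

\paragraph*{Proof of Theorem \ref{thmM}}
(a) The horizontal lines have mass $R^\alpha$ and $m=R$. The vertical lines have mass $R$ and $m=R^\alpha$. So $n\asymp R^{1+\alpha}$ and $\log b\sim\frac{1+\alpha}2\log R$. By \eqref{V},
\[
\sigma^2\sim2\gamma^2(1+\alpha)R^{1+\alpha}\log R,\qquad b^2\sim2\gamma^2\Big(\frac{1+\alpha}2+\alpha\Big)R^{1+\alpha}\log R .
\]
The claim follows from Theorem~\ref{thmBE}.

For the other two parts we use the following consequence of integration by parts. If $\omega$ is smooth with compact support and $\hat\omega(x)=\int\omega(y)e^{ixy}\,dy$, then
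\begin{equation}\label{test}
\Big|\int\omega(y)\big(\E e^{iyU}-\E e^{iyG}\big)\,dy\Big|\le\dK(U,G)\int|\hat\omega'(x)|\,dx .
\end{equation}

(b) Here $n\asymp R$ and $b^2\asymp R\log R$. In every crossing pair one line is vertical and has $\zeta_s\le2$. So Proposition~\ref{propcf} gives, uniformly for $u=y/b$ with $0<y\le3$,
\begin{equation}\label{thin}
\big|\E e^{iy\bar X/b}-e^{\psi(y/b)}\big|\le Cu^3R\big(1+\log(1/u)\big)=O(R^{-1/2}).
\end{equation}
Suppose that $\dK(\bar X/b,G_R)=o(1/\log R)$ along a subsequence, with Gaussian $G_R$. By Theorem~\ref{thmBE}, the mean and variance of $G_R$ are within $O(1/\log R)$ of $0$ and $1$. Together with \eqref{psi}, this shows that the functions
\[
y\mapsto(\log R)\big(e^{\psi(y/b)}-\E e^{iyG_R}\big)
\]
are uniformly Lipschitz on $[0,3]$. By \eqref{test} and \eqref{thin} they tend to zero as distributions on $(0,3)$, and hence uniformly. Since $|\E e^{2iG_R}|=|\E e^{iG_R}|^4$, we conclude that
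\[
2\,\nu\big((1-\cos(h/b))^2\big)=\Re\psi(2/b)-4\Re\psi(1/b)=o(1/\log R).
\]
Now consider the horizontal edges born in $[1/b,2/b]$ with $b\le\gamma|e|\le2b$. Since $b=o(R)$, formula \eqref{gaps} shows that their $\nu$-mass is at least $cR/b^2\ge c/\log R$. For large $R$ they satisfy $1/2\le h/b\le3$. This is a contradiction.

(c) The upper bound is in Corollary~\ref{corfixed}. Let $u=y/\sigma$ with $1\le y\le2$. Then $uh\to0$ uniformly, $\Re\psi(u)\ge-2$ and $\Im\psi(u)\to0$. The horizontal edges of full length $R$ born before time $1/R$ have $\nu$-mass at least $c\delta$. Therefore
\[
\Im\psi(u)=-\nu(uh-\sin uh)\le-cu^3\nu(h^3)\le-c\delta u^3R^3 .
\]
On the other hand, Proposition~\ref{propcf} and the Cauchy--Schwarz inequality in $s$ give, for large $R$,
\[
\big|\E e^{iu\bar X}-e^{\psi(u)}\big|\le Cu^3\int\sqrt{(1+m)(1+m')}\,d\rho\le C\delta^{3/2}u^3R^3 .
\]
For small $\delta$ it follows that $\Im\E e^{iy\bar X/\sigma}\le-c\delta(R/\sigma)^3$ on $[1,2]$. Apply \eqref{test} with $G=\xi$ and a non-zero $\omega\ge0$ supported in $[1,2]$. As $\sigma^2$ is of order $R^2\log R$, the claim follows.\hfill$\Box$

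\begin{remark}
The Kolmogorov bounds above concern the two counts, because Proposition~\ref{propdamp} uses $h\ge\chi$. For the edge length we have proved only what is contained in Theorem~\ref{thmF}, and we make no claim about its optimal Kolmogorov rate.
\end{remark}

\end{document}
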